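\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\sO}{\widetilde O}
\newcommand{\sOB}{\widetilde O_B}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}\quad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Separating linear forms for bivariate systems\\
from two resultants and one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two polynomials in $\Z[x,y]$ of degree at most $d$ and bitsize at
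most $\tau$ with finitely many common zeros, and the problem of finding an
integer $a$ of bitsize $O(\log d)$ such that $x+ay$ is injective on these
zeros. Bouzidi, Lazard, Moroz, Pouget and Rouillier solved it with
$\sOB(d^7+d^6\tau)$ bit operations in the worst case, and with
$\sOB(d^5+d^4\tau)$ expected bit operations in the Las-Vegas setting (the tilde
hides polylogarithmic factors). We give one short proof of both results, which
also yields the sharper worst-case bound $\sOB(d^6+d^5\tau)$ known from later
work. It rests on a prime $p$ that keeps apart the roots of the product of two
resultants. Such a prime keeps the solutions apart, and it is itself, up to a
shift, the coefficient of a separating form. No triangular decomposition,
auxiliary curve or root isolation is needed.
\end{abstract}

\section{Introduction}

Many algorithms solve a polynomial system by parameterizing its solutions by the
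roots of univariate polynomials \cite{GVEK,Rou}. They start from a
\emph{separating linear form}, which for a bivariate system is a form $x+ay$
that sends no two complex solutions to the same value. Almost every $a$ will do,
and the difficulty is to guarantee that a particular small one does.

For two polynomials of total degree at most $d$ and bitsize at most $\tau$, the
classical method projects the solutions in about $d^4$ directions and keeps a
direction with the most distinct images. It costs $\sOB(d^{10}+d^9\tau)$
\cite{DET}. Bouzidi, Lazard, Pouget and Rouillier \cite{BLPR} reached
$\sOB(d^8+d^7\tau)$ by running this search modulo a prime that preserves the
number of solutions, which they count by triangular decomposition. Bouzidi,
Lazard, Moroz, Pouget and Rouillier \cite[Thms.~13 and 19]{BLMPR} then obtained
$\sOB(d^7+d^6\tau)$ in the worst case and $\sOB(d^5+d^4\tau)$ for a Las-Vegas
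algorithm. They replace the system by the critical points of a curve, and count
these points by comparing two triangular decompositions.

The worst-case bound has since been lowered to $\sOB(d^6+d^5\tau)$ in three
ways. Bouzidi et al.\ \cite{BLMPRS} refine the approach through critical points
and triangular decompositions. Kobel and Sagraloff \cite{KS} first approximate
all the complex solutions. Brand and Sagraloff \cite{BS} separate the whole grid
formed by the roots of two resultants, and theirs is the shortest earlier proof
that we know. It relies on near-optimal isolation and refinement of complex
roots \cite{MSW}, on amortized bounds for the distances between roots, and on a
sorting and binary search procedure for approximate ratios of these distances.
The last two approaches do not give the Las-Vegas bound, since their bound for
root isolation is already $\sOB(d^6+d^5\tau)$.

\runin{Main results.}
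We present a four-line algorithm that computes a separating form $x+ay$, with
$0\leq a<d^4$, in $\sOB(d^6+d^5\tau)$ bit operations
(Theorem~\ref{thm:det}). Replacing its two exhaustive searches by random
sampling gives a Las-Vegas algorithm of expected bit complexity
$\sOB(d^5+d^4\tau)$ (Theorem~\ref{thm:lv}). These statements contain the two
theorems of \cite{BLMPR}. The bounds are known, and our contribution is the
proof. Its only outside ingredients are textbook facts: the vanishing criterion
for resultants, the bounds of B\'ezout and Mignotte, and fast arithmetic on
integers and univariate polynomials.

\section{Overview}

Let $R_a$ be the resultant whose roots are the values of $x+ay$ at the
solutions. The idea of maximizing the number of distinct roots of $R_a$ modulo a
prime, itself chosen by maximizing a count, comes from \cite{BLPR}. There and in
\cite{BLMPR,BLMPRS}, the prime is certified by counting the solutions of a
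bivariate system modulo each candidate, and this count takes most of the work.

We show in Section~\ref{sec:form} that a univariate condition is enough. Fix two
projections $u=x+by$ and $v=x+(b+1)y$, and let $p$ be a prime modulo which the
distinct roots of $R_bR_{b+1}$ stay finite and distinct. A solution is
determined by $(u,v)$, so the solutions also stay distinct modulo $p$, and the
search for $a$ can be run modulo $p$. Section~\ref{sec:prime} shows that few
primes fail this condition, and Section~\ref{sec:wrap} deduces the deterministic
algorithm.

A Las-Vegas algorithm must also recognize a successful trial, for which it needs
the number of solutions. The same prime provides it, because \emph{the form
$u+py$ is separating}: an equality $u+py=u'+py'$ gives $u\equiv u'$ modulo $p$,
hence $u=u'$, hence $y=y'$. The coefficient of this form has bitsize
$O(\log d\tau)$, which is too large for the output. It is small enough for
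counting the solutions with one more resultant
(Section~\ref{sec:lv}).

Two further ideas have precedents. That two projections carry enough information
to find a separating form is the starting point of \cite{BS}. The form $u+py$ is
a $p$-adic counterpart of the local generic position of Cheng, Gao and Li
\cite{CGL}, who take $x+sy$ with $s$ so small that the fibers over different
values of $x$ cannot mix. In the usual absolute value, such an $s$ may need very
many bits, whereas $p$ is small $p$-adically and has few bits. We have not found
this use of a prime in the literature.

\section{Notation and preliminaries}

Throughout, $P,Q\in\Z[x,y]$ have total degree at most $d$ and coefficients of
bitsize at most $\tau$. The set $V$ of their common complex zeros is finite, and
its cardinality $N$ is at most $d^2$ by B\'ezout's bound. If $P$ or $Q$ is
constant, or if $d\leq1$, then $N\leq 1$ and $x$ is separating. We thus assume
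that $d\geq2$ and that $P$ and $Q$ are not constant.

We write $O_B$ for bit complexity, and a tilde hides factors polylogarithmic in
the parameters, including $d$ and $\tau$. The sum of the absolute values of the
coefficients of a polynomial $f$ is denoted by $\|f\|$. If $f$ is univariate,
$\Lc(f)$ is its leading coefficient and $\nu(f)$ is its number of distinct roots
in an algebraic closure, with the convention $\nu(0)=0$. For $f\neq0$, in
characteristic zero or greater than $\deg f$, we have
\begin{equation}\label{eq:nu}
\nu(f)=\deg f-\deg\gcd(f,f').
\end{equation}

\runin{Resultants.}
The leading coefficient in $y$ of $P(t-sy,y)$ is $L_P(s)=P^*(-s,1)$, where $P^*$
is the homogeneous part of $P$ of highest degree. It is a nonzero polynomial of
degree at most $d$ in $s$ alone. We define $L_Q$ likewise. Let
$R(t,s)\in\Z[t,s]$ be the determinant of the Sylvester matrix of $P(t-sy,y)$ and
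$Q(t-sy,y)$ with respect to $y$. This matrix has order at most $2d$, so $R$ has
degree at most $2d^2$ in each variable. For $a\in\Z$, we set $R_a(t)=R(t,a)$.

\begin{lemma}\label{lem:proj}
If $R_a\neq0$, its roots are exactly the numbers $x+ay$ with $(x,y)\in V$. If
$L_P(a)\neq0$, then $R_a\neq0$.
\end{lemma}

\begin{proof}
For $\theta\in\C$, the Sylvester determinant $R_a(\theta)$ vanishes if and only
if $L_P(a)=L_Q(a)=0$, or $P(\theta-ay,y)$ and $Q(\theta-ay,y)$ have a common
root $y$. The first condition does not involve $\theta$. The second says that
$\theta$ lies in the finite set $\{x+ay : (x,y)\in V\}$.
\end{proof}

\runin{Reduction modulo a prime.}
Given a prime $p$, let $\A\subset\C$ be the ring of numbers that are integral
over $\Z_{(p)}$, the ring of rationals with denominator prime to $p$. Since
$1/p\notin\A$, some maximal ideal of $\A$ contains $p$. The quotient by this
ideal is a field of characteristic $p$, and the quotient map $z\mapsto\bar z$
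extends the usual reduction $\Z\to\F_p$. We apply it to polynomials coefficient
by coefficient. The ring $\A$ appears only in proofs. For $f\in\Z[t]$, reducing
the factorization $f=\Lc(f)\prod_i(t-\theta_i)$ shows that
\begin{equation}\label{eq:red}
\begin{gathered}
\text{if $\bar f\neq0$ and the roots of $f$ lie in $\A$,}\\
\text{then the roots of $\bar f$ are the reductions of the roots of $f$.}
\end{gathered}
\end{equation}
Both hypotheses hold when $p\nmid\Lc(f)$.

\runin{Complexity.}
We use the following standard bounds.

\begin{lemma}[{\cite[Chaps.~8--11 and \S18.4]{GG}}]\label{lem:fast}
\leavevmode
\begin{enumerate}
\item[(a)] For polynomials of degree at most $n$ in $\F_p[t]$, gcds, resultants,
  evaluation at $n+1$ points and interpolation take $\sO(n)$ operations in
  $\F_p$.
\item[(b)] Reducing an integer of bitsize at most $\ell$ modulo distinct primes
  of total bitsize at most $\ell$, and Chinese remaindering for these primes,
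  take $\sOB(\ell)$ bit operations. The first $k$ primes have bitsize
  $O(\log k)$ and can be listed in $\sOB(k)$.
\item[(c)] Two polynomials in $\Z[t]$ of degree at most $n$ and bitsize at most
  $h$ can be multiplied in $\sOB(nh)$. Their gcd can be computed by a Las-Vegas
  algorithm in expected $\sOB(n^2+nh)$ \cite[Cor.~11.11]{GG}.
\end{enumerate}
\end{lemma}

All the primes below have bitsize $O(\log d\tau)$, so an operation in $\F_p$ has
polylogarithmic cost. The next lemma is the usual modular computation of a
resultant, which we include for completeness.

\begin{lemma}\label{lem:res}
Let $a$ be an integer of bitsize $O(\log d\tau)$.
\begin{enumerate}
\item[(a)] Given $\bar P$ and $\bar Q$ for a prime $p>2d^2$, the polynomial
  $\bar R_a$ can be computed with $\sO(d^3)$ operations in $\F_p$.
\item[(b)] $R_a$ has bitsize $\sO(d^2+d\tau)$ and can be computed in
  $\sOB(d^5+d^4\tau)$.
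\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand $\bar P(t-ay,y)$ and $\bar Q(t-ay,y)$ by Horner's rule, with $O(d^3)$
operations. Evaluate their $O(d)$ coefficients in $y$ at $t=0,\dots,2d^2$,
compute the $2d^2+1$ Sylvester determinants,\footnote{If both leading
coefficients vanish, or if one polynomial becomes zero, the determinant is zero.
If only one degree drops, by $k$, the determinant is, up to sign, the ordinary
resultant times the $k$-th power of the other leading coefficient.} and
interpolate. Each stage costs $\sO(d^3)$ by Lemma~\ref{lem:fast}(a).

(b) In each row of the Sylvester matrix at $s=a$, the norms of the entries add
up to at most $M=(d+1)^2\,2^\tau(1+|a|)^d$. Hence $\|R_a\|\leq M^{2d}$, which
gives the bitsize. It then suffices to apply (a) for the first $\sO(d^2+d\tau)$
primes greater than $2d^2$. Reducing the $O(d^2)$ input coefficients and
reconstructing the $O(d^2)$ output coefficients cost $\sOB(d^4+d^3\tau)$ by
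Lemma~\ref{lem:fast}(b).
\end{proof}

\section{Separating linear form}\label{sec:form}

Let $F\in\Z[t]$ be nonzero and let $p$ be a prime that does not divide $\Lc(F)$.
By \eqref{eq:red}, we have $\nu(\bar F)\leq\nu(F)$, with equality if and only if
reduction is injective on the roots of $F$.

\begin{definition}
A prime $p$ is \emph{\bfseries good} for $F$ if $p\nmid\Lc(F)$ and
$\nu(\bar F)=\nu(F)$.
\end{definition}

The following proposition is the core of both algorithms.

\begin{proposition}\label{prop:main}
Let $b$ be an integer such that $F=R_bR_{b+1}$ is nonzero, and let $p>d^4$ be a
good prime for $F$.
\begin{enumerate}
\item[(i)] For every integer $a$, we have $\nu(\bar R_a)\leq N$. If equality
  holds, then $x+ay$ is separating.
\item[(ii)] Equality holds for at least one eighth of the integers
  $0\leq a<d^4$.
\item[(iii)] The form $x+(b+p)y$ is separating, and $\nu(R_{b+p})=N$.
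\end{enumerate}
\end{proposition}

\begin{proof}
For $(x,y)\in V$, the numbers $u=x+by$ and $v=x+(b+1)y$ are roots of $F$ by
Lemma~\ref{lem:proj}. They thus lie in $\A$, and so do $y=v-u$ and $x=u-by$.
Note also that $\bar R_b\neq0$, since $\bar F\neq0$.

(i) If $\bar R_a=0$, then $\nu(\bar R_a)=0$, and equality means that $V$ is
empty. Otherwise, by Lemma~\ref{lem:proj} and \eqref{eq:red}, the roots of
$\bar R_a$ are the elements $\bar x+a\bar y$ with $(x,y)\in V$. Hence
$\nu(\bar R_a)\leq N$, with equality if and only if these $N$ elements are
distinct. In that case the $N$ numbers $x+ay$ are distinct too.

(ii) Two distinct solutions have distinct pairs $(u,v)$. As $p$ is good, they
have distinct pairs $(\bar u,\bar v)$, and hence distinct pairs
$(\bar x,\bar y)$. The form $\bar x+a\bar y$ therefore takes the same value on
them for at most one residue $a$ modulo $p$. Moreover, $\bar R(t,s)$ is nonzero
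and has degree at most $2d^2$ in $s$, so $\bar R_a=0$ for at most $2d^2$
residues. The integers $0\leq a<d^4$ are distinct modulo $p$, so equality fails
for at most
\[
\binom{d^2}{2}+2d^2=\frac{d^4+3d^2}{2}\leq\frac78\,d^4
\]
of them, where we used $d\geq2$.

(iii) We have $x+(b+p)y=u+py$. If two solutions satisfy $u+py=u'+py'$, then
$\bar u=\bar u'$, so $u=u'$ because $p$ is good. It follows that $y=y'$ and
$x=x'$. Finally, $R_{b+p}$ is nonzero because its reduction is $\bar R_b$, so it
has $N$ distinct roots by Lemma~\ref{lem:proj}.
\end{proof}

\section{Good primes}\label{sec:prime}

Since goodness is a property of one univariate polynomial, the familiar
discriminant estimate bounds the number of exceptions.

\begin{lemma}\label{lem:count}
Let $F\in\Z[t]$ be nonzero, with $\deg F\leq n$ and $\|F\|\leq2^h$, where
$n\geq1$. At most $3n(n+h)$ primes are not good for $F$.
\end{lemma}

\begin{proof}
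If $F$ is constant, only its at most $h$ prime divisors are not good. Otherwise,
let $f$ be the primitive squarefree part of $F$, which divides $F$ in $\Z[t]$,
and let $\Delta=\Lc(F)\Res(f,f')\neq0$. If $p\nmid\Delta$, then $\bar f$ has
degree $\nu(F)$, has no multiple root and divides $\bar F$, so $p$ is good.

Mignotte's bound \cite[\S6.6]{GG} states that a divisor $f$ of $F$ in $\Z[t]$
satisfies $\|f\|\leq2^{\deg f}\|F\|$. Thus $\|f\|\leq2^{n+h}$ and
$\|f'\|\leq n\|f\|\leq2^{2n+h}$. Bounding the Sylvester determinant row by row
gives $|\Delta|\leq2^h\|f\|^n\|f'\|^n\leq2^{3n(n+h)}$, so $\Delta$ has at most
$3n(n+h)$ prime divisors.
\end{proof}

\section{Wrap up}\label{sec:wrap}

Algorithm~\ref{alg} maximizes a number of distinct roots twice, first over $p$
and then over $a$.

\begin{algorithm}[ht]
\caption{Separating form for $\{P,Q\}$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $P,Q\in\Z[x,y]$, nonconstant, of degree at most $d$ (with $d\geq2$) and
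  with finitely many common zeros
\ENSURE A separating form $x+ay$ with $0\leq a<d^4$
\STATE Find the least integer $b\geq0$ with $L_P(b)L_P(b+1)\neq0$, and compute
  $F=R_bR_{b+1}$\label{l:F}
\STATE List the set $B$ of the first $6n(n+h)$ primes greater than $d^4$, where
  $n=4d^2$ and $h$ is the bitsize of $\|F\|$\label{l:B}
\STATE Among the $p\in B$ that do not divide $\Lc(F)$, choose one that maximizes
  $\nu(F\bmod p)$\label{l:p}
\RETURN $x+ay$ for an integer $0\leq a<d^4$ that maximizes
  $\nu(R_a\bmod p)$\label{l:a}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:det}
Let $P,Q\in\Z[x,y]$ have total degree at most $d$, bitsize at most $\tau$ and
finitely many common zeros. A separating form $x+ay$, with $a$ an integer such
that $0\leq a<d^4$, can be computed deterministically with $\sOB(d^6+d^5\tau)$
bit operations.
\end{theorem}

\begin{proof}
We begin with the correctness of Algorithm~\ref{alg}. The polynomial
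$L_P(s)L_P(s+1)$ has at most $2d$ roots, so $b\leq2d$. By Lemma~\ref{lem:proj},
$F$ is nonzero, and its degree is at most $n$. By Lemma~\ref{lem:count}, at
least half of the primes in $B$ are good for $F$. The maximum in Line~\ref{l:p}
is thus $\nu(F)$, and the chosen prime is good. By
Proposition~\ref{prop:main}(i) and (ii), the maximum in Line~\ref{l:a} is $N$,
and the returned form is separating.

We turn to the complexity. In Line~\ref{l:F}, the $O(d)$ evaluations of $L_P$
cost $\sOB(d^3+d^2\tau)$. By Lemmas~\ref{lem:res}(b) and~\ref{lem:fast}(c), we
obtain $F$ in $\sOB(d^5+d^4\tau)$, and $h$ is in $\sO(d^2+d\tau)$. The set $B$
therefore lies among the first $\sO(d^4+d^3\tau)$ primes. Its elements have
bitsize $O(\log d\tau)$, and Line~\ref{l:B} costs $\sOB(d^4+d^3\tau)$. These
primes exceed $d^4\geq4d^2$, so \eqref{eq:nu} applies to every nonzero
polynomial whose roots we count.

In Line~\ref{l:p}, each of the $O(d^2)$ coefficients of $F$ is reduced modulo
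all the primes of $B$ in $\sOB(d^4+d^3\tau)$, by Lemma~\ref{lem:fast}(b). Each
prime then requires one gcd in degree $O(d^2)$. The total is
$\sOB(d^6+d^5\tau)$.

In Line~\ref{l:a}, we reduce $P$ and $Q$ modulo $p$ in $\sOB(d^2\tau)$. Applying
Lemma~\ref{lem:res}(a) and one gcd for each $a$ takes $\sO(d^7)$ operations in
$\F_p$, which already proves the bound $\sOB(d^7+d^6\tau)$ of \cite{BLMPR}. To
save a factor $d$, we use multipoint evaluation, as in \cite{BLMPRS}. We compute
$\bar R_a$ only for $a=0,\dots,2d^2$, with $\sO(d^5)$ operations. Each of the
$O(d^2)$ coefficients of $\bar R_a$ is a polynomial in $a$ of degree at most
$2d^2$, which we interpolate and then evaluate at $0,\dots,d^4-1$ with
$\sO(d^4)$ operations. These evaluations and the $d^4$ gcds take $\sO(d^6)$
operations in $\F_p$ in total.
\end{proof}

\section{Las-Vegas algorithm}\label{sec:lv}

In each of the two searches, a constant fraction of the candidates reach the
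maximum. We can therefore sample candidates at random, provided that the maximum
is known in advance. We keep Lines~\ref{l:F} and~\ref{l:B} of
Algorithm~\ref{alg} and replace the other two as follows.

\begin{enumerate}
\item[$3'$.] Compute $\nu(F)$. Draw $p$ uniformly from $B$ until $p\nmid\Lc(F)$
  and $\nu(F\bmod p)=\nu(F)$.
\item[$4'$.] Compute $R_{b+p}$ and $\nu(R_{b+p})$. Draw $a$ uniformly from
  $\{0,\dots,d^4-1\}$ until $\nu(R_a\bmod p)=\nu(R_{b+p})$, and return $x+ay$.
\end{enumerate}

\begin{theorem}\label{thm:lv}
Under the hypotheses of Theorem~\ref{thm:det}, a separating form $x+ay$, with
$a$ an integer such that $0\leq a<d^4$, can be computed by a Las-Vegas algorithm
of expected bit complexity $\sOB(d^5+d^4\tau)$.
\end{theorem}

\begin{proof}
Line~$3'$ stops only at a good prime. Then $\nu(R_{b+p})=N$ by
Proposition~\ref{prop:main}(iii), and the output is separating by
Proposition~\ref{prop:main}(i), whatever the random choices.

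Lines~\ref{l:F} and~\ref{l:B} cost $\sOB(d^5+d^4\tau)$, as seen above. So does
the computation of $R_{b+p}$, by Lemma~\ref{lem:res}(b), since $b+p$ has bitsize
$O(\log d\tau)$. Both $F$ and $R_{b+p}$ have degree $O(d^2)$ and bitsize
$\sO(d^2+d\tau)$. By \eqref{eq:nu} and Lemma~\ref{lem:fast}(c), their numbers of
distinct roots are obtained in expected $\sOB(d^4+d^3\tau)$.

A trial of $p$ consists of one reduction of $F$ and one gcd in $\F_p[t]$, and
costs $\sOB(d^4+d^3\tau)$. By Lemma~\ref{lem:count}, the expected number of such
trials is at most $2$. A trial of $a$ costs $\sOB(d^3+d^2\tau)$ by
Lemma~\ref{lem:res}(a), including the reduction of $P$ and $Q$. By
Proposition~\ref{prop:main}(ii), the expected number of such trials is at
most~$8$.
\end{proof}

\section{Conclusion}

Both bounds follow from the choice of a prime that keeps apart the roots of two
resultants. The algorithms also return the number $N$ of distinct solutions,
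which is the maximum reached in Line~\ref{l:a} and the target value in
Line~$4'$. In the Las-Vegas algorithm, everything except the three integer
resultants $R_b$, $R_{b+1}$ and $R_{b+p}$ has expected cost
$\sOB(d^4+d^3\tau)$. Any faster certified computation of bivariate resultants,
down to that cost, would therefore improve Theorem~\ref{thm:lv} with no change
to the argument.

\end{document}
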